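# Weak mean field equilibria with absorption and common noise, without a fixed point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Burzoni and Campi that mean field games with absorption and common noise have weak equilibria. If the population is temporarily allowed to foresee its environment, the equilibrium conditions become linear in the joint law of all the variables. A separating hyperplane in $\mathbb R^n$ shows that these conditions have a solution. A solution of least energy does not use its foresight, and is therefore an equilibrium.

## 1. The theorem and what is new

### Statement

Fix $T>0$, a nonempty compact convex set $A\subset\mathbb R^q$, an open set $\mathcal O\subset\mathbb R^d$, an initial law $\rho$, a kernel $k\in C^1([0,T])$, and $d\times d$ matrices $\sigma,\sigma^0$. Given a random flow $\mu$ of sub-probabilities on $\mathbb R^d$, a player controls

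$$dX_t=b(t,X_t,\langle h,\mu_t\rangle,\alpha_t)\,dt+\eta(t)\,d\mathfrak L_t+\sigma\,dW_t+\sigma^0dW^0_t,\qquad \mathfrak L_t=\int_0^tk(t-s)\langle1,\mu_s\rangle\,ds.\tag{1}$$

Let $\zeta=\inf\{t\in[0,T]:X_t\notin\mathcal O\}$, with $\inf\emptyset=\infty$, and let $\tau=\zeta\wedge T$. The player receives a running reward $f$ until time $\tau$, and then $G(\tau,X_\tau)$. We assume:

* **(A1)** $b,f,h,\eta$ are bounded and continuous, and $G$ is bounded and Borel.
* **(A2)** $b$ is affine and $f$ is concave in the control variable.
* **(A3)** $\sigma$ is invertible, and $\partial\mathcal O$ has Lebesgue measure zero.

For $v\in A$ write

$$f_t(v)=f(t,X_t,\langle h,\mu_t\rangle,v),$$

$$\theta_t(v)=\sigma^{-1}\Big[b(t,X_t,\langle h,\mu_t\rangle,v)+\eta(t)\Big(k(0)\langle1,\mu_t\rangle+\int_0^tk'(t-s)\langle1,\mu_s\rangle\,ds\Big)\Big].$$

Both are bounded continuous functions of $t$, $v$, $X_t$ and the past of $\mu$. Let $c$ be a bound for $|\theta|$.

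As in [BC, §4.1], the control problem is posed in the weak formulation. A *setup* is a space $(\Omega,\mathcal F,\mathbb F,P)$ satisfying the usual conditions. It carries an $\mathcal F_0$-measurable $\xi\sim\rho$, a $2d$-dimensional $\mathbb F$-Brownian motion $(B,W^0)$, and a continuous adapted flow $\mu$. Put $X=\xi+\sigma B+\sigma^0W^0$. A *control* is an $A$-valued $\mathbb F$-progressive process $\alpha$. It defines

$$\frac{dP^\alpha}{dP}=\mathcal E\Big(\int\theta_s(\alpha_s)\cdot dB_s\Big)_T,\qquad W^\alpha=B-\int\theta_s(\alpha_s)\,ds,$$

so that (1) holds under $P^\alpha$ with $W=W^\alpha$. Its value is

$$J(\alpha)=E^{P^\alpha}\Gamma(\alpha),\qquad \Gamma(\alpha)=\int_0^\tau f_s(\alpha_s)\,ds+G(\tau,X_\tau).$$

In the theorem, generated filtrations are given their usual augmentation.

**Theorem.** *Under (A1)–(A3) there are a setup and a control $\hat\alpha$ with the following properties.*

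1. *$J(\hat\alpha)\ge J(\alpha)$ for every control $\alpha$.*
2. *$\mu_t=P^{\hat\alpha}(X_t\in\cdot\,,\ \zeta>t\mid\mathcal F_t^{W^0,\mu})$ almost surely, for every $t$.*
3. *$\mathbb F$ is generated by $(\xi,B,W^0,\mu)$. Under $P^{\hat\alpha}$, the variables $\xi$, $W^{\hat\alpha}$ and $(W^0,\mu)$ are independent. The filtration generated by $(\xi,W^{\hat\alpha},W^0,\mu)$ is immersed in $\mathbb F$ under $P^{\hat\alpha}$, that is, its martingales are $\mathbb F$-martingales.*

This contains the main theorem of Burzoni and Campi [BC, Theorem 3.6]. Properties 1–3 give their Definition 3.5 of a weak equilibrium, and (A1)–(A3) follow from their (H1)–(H5). Convexity of $A$ is implicit in their hypothesis that $f$ is strictly concave on $A$. We do not need strict concavity, a Lipschitz $h$, an invertible $\sigma^0$, or any moment of $\rho$.

They write $\{\tau>t\}$ in property 2, which equals $\{\zeta>t\}$ for $t<T$. To match their convention at $t=T$, reset $\mu_T$ to $0$. This changes neither the control problem nor the filtrations.

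### Earlier proofs

The proof in [BC] follows Carmona, Delarue and Lacker [CDL]; see also [CD, Chapter 3]. It has the following steps:

* discretize the common noise;
* compute best responses by backward SDEs, and prove their stability;
* apply Schauder's theorem;
* pass to the limit, using relaxed controls and a lifted environment of conditional laws on path space;
* return to strict controls.

Discretization followed by Schauder's or Kakutani's theorem is also the standard route in other general common noise models; see [BT] and the account in [LL]. Without absorption, Lacker and Le Flem [LL] work with an equivalent unlifted notion of equilibrium, using a superposition principle for stochastic PDEs.

Shorter arguments exist under special structure. Some remove the common noise by a translation [LW, D], which a fixed absorbing set does not allow. Tangpi and Wang [TW] treat interaction through the conditional law given only the current value of the noise. Bayraktar, He, Yu and Yuan [BHYY] use Kakutani's theorem for a fixed rough noise path. I know of no proof of the present theorem other than the one in [BC].

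### What is new

The proof below uses no fixed point theorem, best response map, backward SDE, discretization of the noise, measure-valued control or lifted environment. Its main tools are the theorems of Girsanov, Lévy, Prokhorov and Lusin, and separation of convex sets in $\mathbb R^n$. There are two ideas.

* Allow the population to foresee the environment $(W^0,\mu)$, and let a deviating player observe only its past. The equilibrium conditions are then linear. Any mixture of deviations can be made unprofitable by letting the whole population use it. By separation, all deviations can be made unprofitable at once (Section 4).
* The population can forget the future without changing the flow or lowering its reward. Any real forgetting saves energy, so a solution of least energy is adapted (Section 5).

The separation argument is that of Hart and Schmeidler [HS] for correlated equilibria. Campi, Cannerozzi and Fischer [CCF] used it for *coarse correlated* solutions of mean field games, in which deviations are independent of the flow; see also [CCT]. The new point is that it yields weak equilibria when deviations observe the flow.

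Testing against continuous controls comes from [CDL]. The delay in Lemma 4 is Tonelli's device for proving Peano's theorem. The splicing in Proposition 6 is in the spirit of Brunick and Shreve [BS].

## 2. Plans

Translating $A$, we assume $0\in A$. For a path $y$, write $y^t=y_{\cdot\wedge t}$.

We use two elementary facts about Girsanov densities with integrands bounded by $c$. Their $L^2$ norm is at most $K=\exp(c^2T/2)$. By this bound and Itô's isometry, they converge in $L^1$ whenever the integrands converge in measure. We also use the classical innovation lemma [LS, Chapter 7].

**Lemma 1.** *On a filtered space, let $W$ be a Brownian motion and $\theta$ a bounded progressive process. Put $Y_s=\int_u^s\theta_r\,dr+W_s-W_u$ for $s\in[u,u']$. Let $U$ be a random element of a Polish space, measurable at time $u$. Let $\vartheta$ be bounded and Borel, with $E[\theta_s\mid U,Y^s]=\vartheta_s(U,Y^s)$ for a.e. $s$.*

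*Then, given $U=y$, the law of $Y$ has density $\mathcal E(\int_u^\cdot\vartheta_s(y,Y^s)\cdot dY_s)_{u'}$ with respect to Wiener measure. In particular, $\vartheta$ and the law of $U$ determine the law of $(U,Y)$.*

*Proof.* The process $Y-\int_u^\cdot\vartheta_s(U,Y^s)\,ds$ is a continuous martingale in the filtration $\sigma(U,Y^s)$, with the covariation of a Brownian motion. By Lévy's theorem it is a Brownian motion in that filtration, and it remains one conditionally on $U$. Remove the bounded drift by Girsanov's theorem. ∎

### The canonical space

Let $\mathsf C=C([0,T];\mathbb R^d)$, and let $\mathsf C_0$ consist of the paths starting at $0$. Let $\mathcal M$ be the space of sub-probabilities on $\mathbb R^d$ with the metric

$$d_{BL}(m,m')=\sup\{\langle\varphi,m-m'\rangle:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\}.$$

This metric is complete and induces weak convergence. The space of *environments* is $\mathsf E=\mathsf C_0\times C([0,T];\mathcal M)$, with points $(w,m)$.

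Let $\mathsf A$ be the set of $A$-valued elements of $L^2([0,T];\mathbb R^q)$, with the weak topology. It is compact and metrizable. We work on the Polish space

$$\bar\Omega=\mathsf E\times\mathsf C\times\mathsf A,\qquad\text{with coordinates }\omega=(e,X,a),\quad e=(W^0,\mu).$$

Put $I_t=\int_0^ta_s\,ds$. We represent $a_t$ by the left derivative of $I$, or by $0$ where that does not exist. Define

$$B=\sigma^{-1}(X-X_0-\sigma^0W^0),\qquad W=B-\int\theta_s(a_s)\,ds.$$

Then

$$\omega\mapsto W_t\ \text{ is continuous, and }\ (\omega,r)\mapsto\int_0^rf_s(a_s)\,ds\ \text{ is upper semicontinuous.}\tag{2}$$

Indeed, when $(e,X)$ converges, $\theta_s(v)$ and $f_s(v)$ converge uniformly in $(s,v)$. For fixed $(e,X)$, the two integrals are norm continuous in $a$, and are respectively affine and concave. Since closed convex sets are weakly closed, (2) follows.

A **plan** is a probability $Q$ on $\bar\Omega$ such that:

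* **(P1)** $W^0$ is a Brownian motion in the filtration $\sigma(e^t)$.
* **(P2)** $X_0$ has law $\rho$ and is independent of $e$, and $W$ is a Brownian motion in the filtration $\sigma(e,X^t,I^t)$.

Thus the action $a$ may be randomized and may depend on the whole of $e$. We write $\lambda_Q$ for the law of $e$, and $Q_e$ for the conditional law of $X$ given $e$. The reward of a plan is $R(Q)=E^Q\Gamma(a)$.

Conditions (P1) and (P2) consist of statements of the form "$V$ has the prescribed law $\gamma$ and is independent of $U$". Here $V$ is $X_0$ or an increment of $W^0$ or $W$, and both $U$ and $V$ are continuous on $\bar\Omega$. Such a statement means that $E^Q[\psi(U)(\varphi(V)-\langle\varphi,\gamma\rangle)]=0$ for all bounded continuous $\psi,\varphi$. Hence *the set of plans is convex and weakly closed.*

### Rules and policies

A **rule** is a process $\beta_t=\phi(t,e,X^t)$, where $\phi$ is Borel and $A$-valued. A **policy** is a rule of the form $\beta_t=\phi(t,e^t,X^t)$. A policy is **continuous** if $\phi$ is continuous.

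Let $P_w$ be the law of $\xi+\sigma B+\sigma^0w$, where $\xi\sim\rho$ and $B$ is an independent Brownian motion. For a rule $\beta$ and a fixed $e=(w,m)$, put

$$P_e^\beta=\mathcal E\Big(\int\theta_s(\beta_s)\cdot dB_s\Big)_T\;P_w .$$

This is a Borel kernel in $e$. Indeed, on the probability space of $(\xi,B)$ the integrand depends measurably on $e$, and the density depends continuously on the integrand. Since the density process is a martingale,

$$\text{if }(\beta_s)_{s\le t}\text{ depends on }e\text{ only through }e^t,\text{ then so does the law of }X^t\text{ under }P^\beta_e.\tag{3}$$

Let $\lambda$ be a law on $\mathsf E$ satisfying (P1). Draw $e\sim\lambda$, then draw $X\sim P_e^\beta$, and set $a=\beta$. By Girsanov's theorem the resulting law $Q^{\lambda,\beta}$ is a plan. Its reward

$$J(\lambda,\beta)=R(Q^{\lambda,\beta})$$

is affine in $\lambda$.

Lemma 1 with $U=(e,X_0)$ and $Y=B$ has two consequences. First, $Q^{\lambda,\beta}$ is the *only* plan under which $e\sim\lambda$ and $a=\beta$. Second, for every plan $Q$ and almost every $e=(w,m)$,

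$$\int F\,dQ_e\le K\,\|F\|_{L^2(P_w)}\qquad\text{for all Borel }F\ge0.\tag{4}$$

The measures $P_e^\beta$ satisfy (4) for every $e$. Let $\bar P$ be the average of $P_w$ over Wiener measure. By Jensen's inequality,

$$Q(X\in S)\le K\,\bar P(S)^{1/2}\qquad\text{for every plan }Q\text{ and Borel set }S\subset\mathsf C.\tag{5}$$

In particular, a family of plans is tight as soon as the laws of $\mu$ are tight.

## 3. Continuity and compactness

Absorption and the function $G$ introduce discontinuities in $X$. The bound (5) deals with all of them.

**Lemma 2.** *Let plans $Q_n$ converge weakly to $Q$.*

*(a) For every Borel $g:\mathsf C\to\mathbb R^l$, the law of $(\omega,g(X))$ under $Q_n$ converges to its law under $Q$.*

*(b) $\limsup R(Q_n)\le R(Q)$.*

*(c) $J(\lambda_{Q_n},\beta)\to J(\lambda_Q,\beta)$ for every continuous policy $\beta$.*

*Proof.* (a) This is clear for continuous $g$. In general, the theorems of Lusin and Tietze give a continuous $g'$ with $\bar P(g\ne g')\le\varepsilon$. By (5), the event $g(X)\ne g'(X)$ has probability at most $K\sqrt\varepsilon$ under every plan. Let $\varepsilon\to0$.

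(b) Take $g(X)=(\tau,G(\tau,X_\tau))$. By (2), $\Gamma(a)$ is a bounded upper semicontinuous function of $(\omega,g(X))$. Apply (a).

(c) The plans $Q^{\lambda_{Q_n},\beta}$ are tight. Every limit point is a plan with $e\sim\lambda_Q$, carried by the closed set $\{a=\beta\}$. Hence they converge to $Q^{\lambda_Q,\beta}$. With $g$ as in (b), $\Gamma(\beta)$ is a bounded continuous function of $(\omega,g(X))$. Apply (a). ∎

The *flow produced by* a plan $Q$ is

$$\nu_t=Q_e(X_t\in\cdot\,,\ \zeta>t).$$

By (4), almost surely, for all $s\le t$,

$$d_{BL}(\nu_s,\nu_t)\le K\kappa(W^0,t-s),\tag{6}$$

where

$$\kappa(w,r)=\sup_{0\le t-s\le r}\big\|\min(|X_t-X_s|,2)+1_{\{s<\zeta\le t\}}\big\|_{L^2(P_w)}\le3 .$$

For every $w$, we have $\kappa(w,r)\to0$ as $r\to0$. The first term is handled by path continuity. For the second, note that $\zeta=t>0$ forces $X_t\in\partial\mathcal O$. This event is $P_w$-null by (A3), since $X_t$ has a density. So $t\mapsto P_w(\zeta\le t)$ is uniformly continuous on $[0,T]$.

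Call a plan **$\delta$-consistent** if almost surely $\mu_t=\nu_{(t-\delta)^+}$ for all $t$. For $\delta=0$, call it **consistent**. Let $\mathcal Q$ be the set of consistent plans. Since $\mu$ and $\nu$ are continuous, consistency is equivalent to

$$E^Q\big[\psi(e)\big(\varphi(X_t)1_{\{\zeta>t\}}-\langle\varphi,\mu_t\rangle\big)\big]=0\tag{7}$$

for all $t$, all bounded continuous $\psi$ and all bounded Lipschitz $\varphi$. These equations are linear in $Q$, so $\mathcal Q$ is convex.

**Lemma 3.** *If $Q_n$ is $\delta_n$-consistent and $\delta_n\to0$, then a subsequence converges to a consistent plan. In particular, $\mathcal Q$ is compact.*

*Proof.* By (6), the modulus of continuity of $\mu$ at scale $r$ has expectation at most $K\,E\kappa(W^0,r)$. This bound does not depend on $n$ and tends to $0$ with $r$. By (5),

$$E^{Q_n}\sup_t\mu_t(|x|>L)\le Q_n\big(\sup_t|X_t|>L\big)\longrightarrow0\quad(L\to\infty),$$

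uniformly in $n$. By the Arzelà–Ascoli tightness criterion, the laws of $\mu$ are tight. So a subsequence of $Q_n$ converges to a plan $Q$.

Under $Q_n$, the left side of (7) equals $E^{Q_n}[\psi(e)\langle\varphi,\nu_t-\nu_{(t-\delta_n)^+}\rangle]$, which tends to $0$ by (6). Lemma 2(a) with $g=1_{\{\zeta>t\}}$ gives (7) for $Q$. ∎

## 4. A consistent plan that no continuous policy beats

**Lemma 4.** *Let $\beta^1,\dots,\beta^n$ be continuous policies and $p$ a probability vector. Some $Q\in\mathcal Q$ satisfies $R(Q)\ge\sum_ip_iJ(\lambda_Q,\beta^i)$.*

*Proof.* Let a fraction $p_i$ of the population use $\beta^i$. In the environment $e$, this produces the flow

$$\Psi_t(e)=\sum_ip_i\,P_e^{\beta^i}(X_t\in\cdot\,,\ \zeta>t).$$

It is Borel in $e$, and continuous in $t$ by the estimate (6). By (3), $\Psi_t(e)$ depends only on $e^t$. Also $\Psi_0=\rho(\cdot\cap\mathcal O)$. Hence, for $\delta>0$ and each $w$, the equation

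$$m_t=\Psi_{(t-\delta)^+}(w,m)$$

defines a continuous flow $m$ explicitly, first on $[0,\delta]$, then on $[\delta,2\delta]$, and so on. Each $m_t$ is a Borel function of $w^t$. So the law $\lambda_\delta$ of $(w,m)$ under Wiener measure satisfies (P1).

The plan $Q_\delta=\sum_ip_iQ^{\lambda_\delta,\beta^i}$ produces the flow $\Psi(e)$, so it is $\delta$-consistent. Moreover,

$$R(Q_\delta)=\sum_ip_iJ(\lambda_\delta,\beta^i).$$

Let $\delta\to0$, and apply Lemma 3 and Lemma 2(b),(c). ∎

**Proposition 5.** *The set*

$$\mathcal Q^*=\{Q\in\mathcal Q:\ R(Q)\ge J(\lambda_Q,\beta)\text{ for every continuous policy }\beta\}$$

*is nonempty and compact.*

*Proof.* The set $\mathcal Q$ is compact and convex, and it is nonempty by Lemma 4. Each function $D_\beta(Q)=R(Q)-J(\lambda_Q,\beta)$ is affine and upper semicontinuous on it. So $\mathcal Q^*$ is the intersection of the compact sets $\{D_\beta\ge-\varepsilon\}$, over all continuous policies $\beta$ and all $\varepsilon>0$.

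Suppose it is empty. Then for some $\beta^1,\dots,\beta^n$ and some $\varepsilon>0$, the convex set

$$\{(D_{\beta^1}(Q),\dots,D_{\beta^n}(Q)):Q\in\mathcal Q\}\subset\mathbb R^n$$

misses the orthant $[-\varepsilon,\infty)^n$. Separate the two sets by a hyperplane. Its normal $p$, pointing towards the orthant, has nonnegative entries, and we normalize their sum to $1$. Then $\sum_ip_iD_{\beta^i}\le-\varepsilon$ on $\mathcal Q$. This contradicts Lemma 4. ∎

## 5. A plan of least energy does not use the future

The energy $N(Q)=E^Q\int_0^T|a_s|^2ds$ is lower semicontinuous. It therefore attains its minimum on $\mathcal Q^*$.

**Proposition 6.** *Let $Q$ minimize $N$ on $\mathcal Q^*$, and let $\lambda=\lambda_Q$. Then $Q=Q^{\lambda,\hat\alpha}$ for some policy $\hat\alpha$.*

*Proof.* Fix $t\in(0,T]$ and put $S=\{\zeta>t\}$. Before time $t$, we make the player forget the environment after $t$. After time $t$, we make her forget her own path before $t$. Precisely, set

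$$\mathcal H_s=\sigma(e^t,X^s),\qquad \beta_s=E^Q[a_s\mid\mathcal H_s]\qquad(s\le t),$$

$$\mathcal H_s=\sigma(e,1_S,X_{[t,s]}),\qquad \beta_s=1_S\,E^Q[a_s\mid\mathcal H_s]\qquad(s>t).$$

Here $X_{[t,s]}$ is the path on $[t,s]$. We take jointly Borel $A$-valued versions, obtained by conditioning under $ds\otimes Q$. Then $\beta$ is a rule. Let $Q'=Q^{\lambda,\beta}$, and let $\nu'$ be the flow it produces.

The map $\theta_s(\cdot)$ is affine and $\mathcal H_s$-measurable. Hence, for a.e. $s$, under both $Q$ and $Q'$,

$$E[\theta_s(a_s)\mid\mathcal H_s]=\theta_s(\beta_s)\qquad\text{(on }S,\text{ if }s>t).\tag{8}$$

*Before time $t$.* Apply Lemma 1 on $[0,t]$ with $U=(e^t,X_0)$ and $Y=B$. Here $\sigma(U,Y^s)=\mathcal H_s$, and $U$ has the same law under $Q$ and $Q'$. By (8),

$$(e^t,X^t)\text{ has the same law under }Q\text{ and }Q'.\tag{9}$$

Let $s\le t$. By (3), $\nu'_s$ is a function of $e^t$, and so is $\mu_s$. Therefore

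$$\nu'_s=Q'(X_s\in\cdot\,,\zeta>s\mid e^t)=Q(X_s\in\cdot\,,\zeta>s\mid e^t)=\mu_s ,$$

where the last equality uses the consistency of $Q$.

*After time $t$.* Since $\nu'_t=\mu_t$, the distribution of $(e,X_t)$ on $S$ is $\lambda(de)\,m_t(dx)$ under both plans. If $Q(S)>0$, apply Lemma 1 on $[t,T]$ under $Q(\cdot\mid S)$ and $Q'(\cdot\mid S)$, with $U=(e,X_t)$ and $Y=B-B_t$. This is allowed because $S$ is known at time $t$. By (8),

$$(e,X_{[t,T]})\text{ has the same distribution on }S\text{ under }Q\text{ and }Q'.\tag{10}$$

If $Q(S)=0$, this is trivial. On $S$, the exit time is a function of $X_{[t,T]}$. So (10) gives $\nu'_s=\mu_s$ for $s>t$ as well, and $Q'$ is consistent.

*Reward and energy.* Split $\Gamma(\beta)$ and $\int_0^T|\beta_s|^2ds$ into the parts accrued up to time $t$ and after it. In both cases the first part is a function of $(e^t,X^t)$, and the second is $1_S$ times a function of $(e,X_{[t,T]})$. By (9) and (10),

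$$R(Q')=E^Q\Gamma(\beta),\qquad N(Q')=E^Q\int_0^T|\beta_s|^2ds.$$

The event $\{s<\zeta\}$ and the concave function $f_s(\cdot)$ are $\mathcal H_s$-measurable. Conditional Jensen gives $R(Q')\ge R(Q)$. Since $\lambda_{Q'}=\lambda$, it follows that $Q'\in\mathcal Q^*$.

Each $\beta_s$ is an orthogonal projection of $a_s$ in $L^2(Q)$, so

$$N(Q')=N(Q)-E^Q\int_0^T|a_s-\beta_s|^2ds.$$

Minimality forces $a=\beta$, $ds\otimes Q$-a.e. In particular, $I_t$ is $Q$-a.s. equal to a Borel function $\ell_t$ of $(e^t,X^t)$.

*The policy.* This holds for every $t\in(0,T]$, and we put $\ell_0=0$. For $s>0$ and large $n$, let $[u_n,v_n]$ be the last interval of the grid $2^{-n}T\mathbb Z$ contained in $[0,s]$. Set

$$\hat\alpha_s=\lim_n\frac{\ell_{v_n}-\ell_{u_n}}{v_n-u_n}$$

when this limit exists in $A$, and $\hat\alpha_s=0$ otherwise. This is a policy. By Lebesgue's differentiation theorem, $a=\hat\alpha$ holds $ds\otimes Q$-a.e. The uniqueness noted before (4) gives $Q=Q^{\lambda,\hat\alpha}$. ∎

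## 6. Proof of the theorem

Take $Q$, $\lambda$ and $\hat\alpha$ from Proposition 6. Let

$$\Omega=\mathsf E\times\mathsf C,\qquad P(de,dx)=\lambda(de)P_w(dx),\qquad \xi=X_0 .$$

Let $\mathbb F$ be the usual augmentation of $\sigma(e^t,X^t)=\sigma(\xi,B^t,e^t)$. Under $P$, the variables $\xi$, $B$ and $e$ are independent. Together with (P1), this shows that $(B,W^0)$ is an $\mathbb F$-Brownian motion. So we have a setup.

For a policy $\beta$, conditioning on $e$ gives $P^\beta(de,dx)=\lambda(de)P_e^\beta(dx)$, and hence $J(\beta)=J(\lambda,\beta)$. In particular, $P^{\hat\alpha}$ is the law of $(e,X)$ under $Q$. Also $J(\hat\alpha)=R(Q)$, and $W^{\hat\alpha}=W$ holds $Q$-a.s.

**Optimality.** Every control agrees $dt\otimes P$-a.e. with a policy $\beta_t=\phi(t,e^t,X^t)$. To see this, differentiate its primitive as at the end of Section 5.

Approximate $\phi$ by continuous functions, in $L^1$ of the image of $dt\otimes P$ under $(t,e^t,X^t)$. Compose these functions with the nearest-point projection onto $A$. This gives continuous policies $\beta^n\to\beta$ in $dt\otimes P$-measure.

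The densities of $P^{\beta^n}$ converge in $L^1$ to that of $P^\beta$. The uniformly bounded variables $\Gamma(\beta^n)$ converge in probability to $\Gamma(\beta)$. Since $Q\in\mathcal Q^*$,

$$J(\beta)=\lim_nJ(\beta^n)\le R(Q)=J(\hat\alpha).$$

**Consistency.** Since $Q\in\mathcal Q$, we have $\mu_t=P^{\hat\alpha}(X_t\in\cdot\,,\zeta>t\mid e)$. Conditioning on $\mathcal F_t^{W^0,\mu}$ gives property 2.

**Immersion.** Work under $P^{\hat\alpha}$, and write $W=W^{\hat\alpha}$. By (P2), the variables $\xi$, $W$ and $e$ are independent. Fix $t$ and put $V=(W_s-W_t)_{s\ge t}$. We have three facts:

* $(\xi,W^t)$ is a function of $(e^t,X^t)$, because $\hat\alpha$ is a policy.
* $V$ is independent of $(e,X^t)$, by (P2).
* $X^t$ and $e$ are conditionally independent given $e^t$, by (3).

Hence, for bounded Borel $\psi_1,\psi_2,\psi_3$,

$$E\big[\psi_1(\xi,W^t)\,\psi_2(V)\,\psi_3(e)\mid e^t,X^t\big]=\psi_1(\xi,W^t)\;E[\psi_2(V)]\;E[\psi_3(e)\mid e^t].$$

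By the monotone class theorem, every integrable function of $(\xi,W,e)$ has the same conditional expectation given $(e^t,X^t)$ as given $(\xi,W^t,e^t)$. Backward martingale convergence extends this to the usual augmentations. Thus every martingale of the filtration generated by $(\xi,W,W^0,\mu)$ is an $\mathbb F$-martingale. ∎
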